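\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Pe}{\mathbb{P}}
\newcommand{\Qu}{\mathbb{Q}}
\newcommand{\Te}{\mathbb{T}}
\newcommand{\Ce}{\mathbb{C}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}
\title[On fragments of Martin's axiom and precalibre-$\aleph_1$]
{On fragments of Martin's axiom and precalibre-$\aleph_1$: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bagaria and Shelah that Martin's axiom
for partial orderings with the property $Pr_{k+1}$, which makes all Aronszajn
trees special, does not imply Martin's axiom for $\sigma$-$k$-linked partial
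orderings. The counterexample is read off from a generic almost disjoint
family, and the rest follows from a characterization of $Pr_{k+1}$ as a
preservation property. We also give a short proof of their theorem that a
cardinal-preserving forcing can destroy precalibre-$\aleph_1$ without
destroying the ccc.
\end{abstract}

\maketitle

Does $MA(\sigma\text{-linked})$ follow from $MA(\sigma\text{-centered})$ once
all Aronszajn trees are special? Bagaria raised this question in \cite{Ba},
having shown that these two hypotheses can replace $MA$ in the
Harrington--Shelah construction of a $\Delta^1_3$ set without the Baire
property. Bagaria and Shelah \cite{BS} gave a strong negative answer. They
introduced chain conditions $Pr_k$, satisfied both by $k$-Knaster posets and by
the posets that specialize Aronszajn trees, and proved that
$MA_{<\theta}(Pr_{k+1})$ is consistent with the failure of
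$MA(\sigma\text{-}k\text{-linked})$. We give a simpler proof of the full
result, which is Theorem~7 of \cite{BS} and Theorem~\ref{main} below.

There are two simplifications. In \cite{BS} the counterexample is the poset of
finite independent sets of a generic hypergraph, and the partition that makes
it $\sigma$-$k$-linked is forced along with it. Each condition colours all the
independent subsets of its domain, and the main work is to amalgamate these
colourings. We force only an almost disjoint family of partial functions from
$\omega$ to $\{0,\dots,k\}$, and read off both the hypergraph and the partition
from it. Conditions are then amalgamated by taking their union. Secondly, we
show that $Pr_k$ is a preservation property (Lemma~\ref{preserve}). This one
observation gives the successor step of the iteration lemma, the reflection
needed for the bookkeeping, and the survival of the counterexample.

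The overall plan is that of \cite{BS}, and so are the arguments that we
streamline in Lemmas~\ref{tree} and~\ref{preserve}. Our first forcing is
Hechler's forcing for adding an almost disjoint family \cite{He}, with labels
added. For Luzin-type properties of generic almost disjoint families see
\cite{JNSS,RS,HG,GHK}. Our counterexample is related to the multiple gaps of
Avil\'es and Todor\v{c}evi\'c \cite{AT}, who showed that
$MA(\sigma\text{-}k\text{-linked})$ rules out $\aleph_1$-generated
$(k+1)$-gaps. Parts of the theorem can be reached in other ways. Separations
with $(k+1)$-Knaster in place of $Pr_{k+1}$ are older (see \cite{Bar,AT}), but
specializing posets need not be Knaster. The negative answer to Bagaria's
question also follows from the work of Chodounsk\'y and Zapletal on Y-c.c.\
posets \cite{CZ}, but these add no random reals, so that method does not give
$MA(Pr_{k+1})$. See also Yorioka's note \cite{Yo}.

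The last section concerns the other theorem of \cite{BS}, which answers a
question of Stepr\=ans and Watson \cite{SW}: a forcing that preserves cardinals
can destroy precalibre-$\aleph_1$ and yet preserve the ccc. The original proof
builds a tree from an oracle given by $\diamondsuit^*_S$. We keep its idea of
splitting a graph generically into two colours, but use only the Continuum
Hypothesis and the usual forcing for shooting a club.

\section{Preliminaries}

Stronger conditions are smaller. A subset of a poset is \emph{$k$-linked} if any
$k$ of its elements, not necessarily distinct, have a common lower bound, and
\emph{centered} if this holds for all $k$. A poset is
\emph{$\sigma$-$k$-linked} (``$k$-linked'' in \cite{BS}) if it is a countable
union of $k$-linked sets, and $\sigma$-linked means $\sigma$-$2$-linked. It is
\emph{$k$-Knaster}, respectively has \emph{precalibre-$\aleph_1$}, if every
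$\omega_1$-sequence of conditions has a $k$-linked, respectively centered,
subsequence of length $\omega_1$.

The axiom $MA_{<\theta}(\Gamma)$ says that for every poset with property
$\Gamma$ and every family of fewer than $\theta$ dense sets, some filter meets
them all. We write $MA(\Gamma)$ for $MA_{<\aleph_2}(\Gamma)$.

We use the basic theory of product forcing and finite-support iterations
\cite{Je}, and the following standard fact.

\begin{lemma}\label{ccc}
If $\Pe$ is ccc and $p_\varepsilon\in\Pe$ for $\varepsilon<\omega_1$, then some
condition forces that $\{\varepsilon:p_\varepsilon\in\dot G\}$ is uncountable.
\end{lemma}

\begin{proof}
Otherwise, by the ccc, this set is forced to be contained in some fixed
$\gamma<\omega_1$. But $p_\gamma$ forces that it contains $\gamma$.
\end{proof}

\section{The property $Pr_m$ and thin relations}

Fix $m\geq2$. In the next section $m$ will be $k+1$.

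\begin{definition}[\cite{BS}]\label{Pr}
A poset has $Pr_m$ if for every sequence
$\bar p=\langle p_\varepsilon:\varepsilon<\omega_1\rangle$ of conditions there
are pairwise disjoint finite sets $u_\xi\subseteq\omega_1$, for $\xi<\omega_1$,
such that whenever $\xi_0<\dots<\xi_{m-1}$, there are
$\varepsilon_i\in u_{\xi_i}$ for which
$p_{\varepsilon_0},\dots,p_{\varepsilon_{m-1}}$ have a common lower bound.
\end{definition}

Every $m$-Knaster poset has $Pr_m$, and $Pr_m$ implies the ccc. To verify
$Pr_m$ for a given $\bar p$, we may pass to any uncountable subsequence.

\begin{definition}
A set $E\subseteq\omega_1^m$ of $m$-tuples is \emph{thick} if there are finite
sets $u_\xi\subseteq\omega_1\setminus\xi$, for $\xi<\omega_1$, such that
\[
E\cap(u_{\xi_0}\times\dots\times u_{\xi_{m-1}})\neq\emptyset
\quad\text{for all }\xi_0,\dots,\xi_{m-1}<\omega_1 .
\]
Otherwise $E$ is \emph{thin}.
\end{definition}

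If $X^m\subseteq E$ for some uncountable $X$, then singletons from $X$ show
that $E$ is thick.

Let $E(\bar p)$ be the set of tuples
$\langle\varepsilon_0,\dots,\varepsilon_{m-1}\rangle$ such that the
$p_{\varepsilon_i}$ have a common lower bound. Then \emph{a poset has $Pr_m$ if
and only if $E(\bar p)$ is thick for every $\bar p$.} Indeed, by passing to a
subsequence of the $u_\xi$ we can go from pairwise disjointness to
$u_\xi\cap\xi=\emptyset$, and back. Repetitions among the $\xi_i$ do no harm:
enlarge $\{\xi_i:i<m\}$ to a set of size $m$, apply Definition~\ref{Pr}, and use
the same $\varepsilon$ for equal indices.

\medskip

For an Aronszajn tree $T$, let $\Qu_T$ consist of the finite partial functions
from $T$ to $\omega$ that give different values to distinct comparable nodes,
ordered by $\supseteq$. By the theorem of Baumgartner, Malitz and Reinhardt
\cite{BMR}, $\Qu_T$ is ccc. A filter meeting the $\aleph_1$ dense sets
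$\{p:t\in\dom p\}$ specializes $T$.

\begin{lemma}\label{tree}
$\Qu_T$ has $Pr_m$.
\end{lemma}

\begin{proof}
Given $\bar p$, we may assume that the domains form a $\Delta$-system with root
$r$, that the conditions agree on $r$, and that the sets
$d_\varepsilon=\dom p_\varepsilon\setminus r$ have the same size $n$. As levels
are countable, we may also assume that all nodes of $d_\varepsilon$ have smaller
height than all nodes of $d_{\varepsilon'}$ when $\varepsilon<\varepsilon'$. By
Lemma~\ref{ccc}, choose sets $u_\xi$ of size $mn+1$, each indexing pairwise
compatible conditions, with $\max u_\xi<\min u_\eta$ for $\xi<\eta$.

Given $\xi_0<\dots<\xi_{m-1}$, we choose $\varepsilon_i\in u_{\xi_i}$ from the
top down. Say that a node $t\in d_{\varepsilon_j}$, where $j>i$,
\emph{excludes} $\varepsilon\in u_{\xi_i}$ if
$p_\varepsilon(s)=p_{\varepsilon_j}(t)$ for some $s\in d_\varepsilon$ below
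$t$. The predecessors of $t$ form a chain and the conditions indexed by
$u_{\xi_i}$ are compatible, so $t$ excludes at most one $\varepsilon$. There are
at most $mn$ such nodes $t$, so we can choose an $\varepsilon_i$ that is not
excluded. Then $\bigcup_{i<m}p_{\varepsilon_i}$ is a condition.
\end{proof}

\begin{lemma}\label{preserve}
A poset $\Pe$ has $Pr_m$ if and only if it is ccc and every thin
$E\subseteq\omega_1^m$ remains thin after forcing with $\Pe$.
\end{lemma}

\begin{proof}
Suppose that $\Pe$ has $Pr_m$ and $p$ forces that
$\langle\dot u_\xi:\xi<\omega_1\rangle$ witnesses the thickness of $\check E$.
Choose $p_\xi\leq p$ forcing $\dot u_\xi=\check a_\xi$. Let
$\langle v_\zeta:\zeta<\omega_1\rangle$ witness that $E(\bar p)$ is thick, and
put $w_\zeta=\bigcup_{\xi\in v_\zeta}a_\xi$, a finite subset of
$\omega_1\setminus\zeta$. Given $\zeta_0,\dots,\zeta_{m-1}$, there are
$\xi_i\in v_{\zeta_i}$ and a common lower bound $q$ of the $p_{\xi_i}$. Since
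$q$ forces that $E$ meets $\prod_i a_{\xi_i}$, it really does. So $E$ meets
$\prod_i w_{\zeta_i}$, and $E$ is thick in the ground model.

Conversely, given $\bar p$, Lemma~\ref{ccc} yields an extension in which
$X=\{\varepsilon:p_\varepsilon\in G\}$ is uncountable. As
$X^m\subseteq E(\bar p)$, the set $E(\bar p)$ is thick there, hence also in the
ground model.
\end{proof}

\begin{lemma}\label{iterate}
A finite-support iteration of posets with $Pr_m$ has $Pr_m$.
\end{lemma}

\begin{proof}
We use induction on the length $\alpha$. The successor step is immediate from
Lemma~\ref{preserve}. If $\alpha$ is a limit and $\bar p$ is given, we may
assume that the supports form a $\Delta$-system, whose root is contained in some
$\beta<\alpha$. Above $\beta$ the supports are disjoint, so finitely many
$p_\varepsilon$ have a common lower bound whenever their restrictions to $\beta$
do. Now apply the induction hypothesis to these restrictions.
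\end{proof}

\section{On separating fragments of $MA$}

Fix $k\geq2$. For $\Acal\subseteq[\omega_1]^{k+1}$, let
\[
\Qu_\Acal=\{v\in[\omega_1]^{<\omega}:[v]^{k+1}\cap\Acal=\emptyset\},
\]
ordered by $\supseteq$, and let
\[
E_\Acal=\{\langle\alpha_0,\dots,\alpha_k\rangle\in\omega_1^{k+1}:
\{\alpha_0,\dots,\alpha_k\}\notin\Acal\}.
\]

\begin{lemma}\label{matrix}
There are a poset $\Pe_*$ and a $\Pe_*$-name for a set
$\Acal\subseteq[\omega_1]^{k+1}$ such that:
\begin{enumerate}
\item $\Pe_*$ has size $\aleph_1$ and precalibre-$\aleph_1$.
\item $\Pe_*$ forces that $\Qu_\Acal$ is $\sigma$-$k$-linked.
\item $\Pe_*$ forces that $I_\alpha=\{v\in\Qu_\Acal:v\not\subseteq\alpha\}$ is
dense, for all $\alpha<\omega_1$.
\item $\Pe_*$ forces that $E_\Acal$ is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
A condition $p$ is a matrix with a finite set $F_p\subseteq\omega_1$ of rows and
with columns $0,\dots,n_p-1$. Each cell is either blank or holds an
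\emph{entry} from $\{0,\dots,k\}$. Let $q\leq p$ if
\begin{enumerate}
\item[(a)] $F_q\supseteq F_p$, $n_q\geq n_p$, and $q$ agrees with $p$ on
$F_p\times n_p$, blanks included;
\item[(b)] in each column $j$ with $n_p\leq j<n_q$, at most one row from $F_p$
has an entry.
\end{enumerate}
This relation is transitive. Blank rows and columns can always be added, so a
generic filter $G$ gives an $\omega_1\times\omega$ matrix. For
$v\subseteq\omega_1$, let $C_j(v)$ be the set of entries that occur in column
$j$ of this matrix in rows from $v$. By (b),
\begin{equation}\label{ad}
\text{if $p\in G$ and $v\subseteq F_p$, then $|C_j(v)|\leq1$ for all
$j\geq n_p$.}\tag{$\dagger$}
\end{equation}
Define
\[
\Acal=\{e\in[\omega_1]^{k+1}:C_j(e)=\{0,\dots,k\}\text{ for some }j\}.
\]
Thus a finite set $v$ belongs to $\Qu_\Acal$ exactly when $|C_j(v)|\leq k$ for
all $j$.

\medskip
(1): The size is clear. Given conditions $p_\xi$, for $\xi<\omega_1$, there is
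an uncountable $W\subseteq\omega_1$ such that the $p_\xi$ with $\xi\in W$ have
the same number $n$ of columns, their sets of rows form a $\Delta$-system with
root $R$, and they agree on $R\times n$. The union of finitely many of them is a
matrix with $n$ columns that extends each of them.

\medskip
(2): To $v\in\Qu_\Acal$ assign a finite sequence $\langle C_j(v):j<n\rangle$,
where $n$ is such that $|C_j(v)|\leq1$ for all $j\geq n$. Such an $n$ exists by
\eqref{ad}, and there are countably many possible sequences. Suppose that
$v_1,\dots,v_k$ are assigned the same one, and let $v$ be their union. Then
$C_j(v)=C_j(v_1)$ for $j<n$, and $|C_j(v)|\leq k$ for $j\geq n$. So
$v\in\Qu_\Acal$.

\medskip
(3): Let $p$ force $\check v\in\Qu_\Acal$, where we may assume
$v\subseteq F_p$. Add to $p$ a new blank row $\beta\geq\alpha$. The resulting
condition forces that $C_j(v\cup\{\beta\})$ equals $C_j(v)$ for $j<n_p$, and by
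\eqref{ad} that it has at most one element for $j\geq n_p$. So it forces
$v\cup\{\beta\}\in I_\alpha$.

\medskip
(4): Let $p$ force that $\dot u_\xi$ is a finite subset of
$\omega_1\setminus\xi$, for all $\xi<\omega_1$. Choose $p_\xi\leq p$ and
$u_\xi\subseteq F_{p_\xi}$ such that $p_\xi$ forces $\dot u_\xi=\check u_\xi$.
Take $W$ and $R$ as in (1), and distinct $\xi_0,\dots,\xi_k\in W$ above all
elements of $R$. Then $u_{\xi_i}$ is disjoint from $R$, hence from
$F_{p_{\xi_l}}$ for $l\neq i$.

Form the union of $p_{\xi_0},\dots,p_{\xi_k}$. For each
$\langle\alpha_0,\dots,\alpha_k\rangle\in\prod_{i\leq k}u_{\xi_i}$, append one
column, with entry $i$ in row $\alpha_i$ for each $i\leq k$ and blank elsewhere.
Each new column has exactly one entry in the rows of each $p_{\xi_i}$, so the
resulting matrix extends every $p_{\xi_i}$. It forces all the sets
$\{\alpha_0,\dots,\alpha_k\}$ into $\Acal$, that is, it forces
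$E_\Acal\cap\prod_{i\leq k}\dot u_{\xi_i}=\emptyset$.
\end{proof}

Although we shall not need this, $\Pe_*$ satisfies all the clauses of
\cite[Lemma~4]{BS}. The only one not listed above says that if
$v_\alpha\in I_\alpha$ for all $\alpha<\omega_1$, and the sets $u_\xi$ are
finite, nonempty and pairwise disjoint, then there are distinct
$\xi_0,\dots,\xi_k$ such that $\bigcup_i v_{\alpha_i}\notin\Qu_\Acal$ whenever
$\alpha_i\in u_{\xi_i}$. To get it, assume $u_\xi\cap\xi=\emptyset$, pick
$\beta_\alpha\in v_\alpha\setminus\alpha$, and apply (4) to the sets
$\{\beta_\alpha:\alpha\in u_\xi\}$. The indices obtained are distinct, because
$E_\Acal$ contains every tuple with a repeated term.

\begin{theorem}[Bagaria--Shelah]\label{main}
Let $k\geq2$, let $\theta>\aleph_1$ be regular, and let
$\lambda=\lambda^{<\theta}$ be infinite. There is a finite-support iteration
$\langle\Pe_\alpha,\dot\Qu_\beta:\alpha\leq\lambda,\ \beta<\lambda\rangle$ such
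that:
\begin{enumerate}
\item Its first step is the poset $\Pe_*$ of Lemma~\ref{matrix}.
\item Every $\dot\Qu_\beta$ is forced to have $Pr_{k+1}$.
\item $\Pe_\lambda$ forces $MA_{<\theta}(Pr_{k+1})$, and hence that all
Aronszajn trees are special.
\item $\Pe_\lambda$ forces that $\Qu_\Acal$ is a counterexample to
$MA(\sigma\text{-}k\text{-linked})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $V_\beta$ for the extension by $\Pe_\beta$. Begin with $\Pe_*$. At each
later stage $\beta$, a bookkeeping function offers a partial ordering of an
ordinal below $\theta$. We force with it if it has $Pr_{k+1}$ in $V_\beta$, and
with the trivial poset otherwise. This gives (1) and (2).

Each $\Pe_\alpha$ is ccc and has a dense subset of size at most $\lambda$. So
there are at most $\lambda^{<\theta}=\lambda$ nice $\Pe_\alpha$-names for
relations on ordinals below $\theta$, and we can arrange that each of them is
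offered at cofinally many stages. Also $\operatorname{cf}\lambda\geq\theta$, so
every set of fewer than $\theta$ ordinals in $V_\lambda$ lies in some $V_\alpha$
with $\alpha<\lambda$.

The model $V_\lambda$ is an extension of $V_\beta$ by a finite-support iteration
of posets with $Pr_{k+1}$. By Lemmas~\ref{iterate} and~\ref{preserve},
\begin{equation}\label{up}
\text{a subset of $\omega_1^{k+1}$ that is thin in $V_\beta$ is thin in
$V_\lambda$.}\tag{$\ast$}
\end{equation}

(3): In $V_\lambda$, let $\Qu$ have $Pr_{k+1}$ and let $\mathcal D$ be a family
of fewer than $\theta$ dense sets. An elementary substructure of
$(\Qu,\leq,D)_{D\in\mathcal D}$ still has $Pr_{k+1}$, because finitely many of
its elements have a common lower bound in it whenever they have one in $\Qu$.
So we may assume that the underlying set of $\Qu$ is an ordinal below $\theta$.
Choose a stage $\beta$ at which $\Qu$ is offered and with
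$\mathcal D\in V_\beta$. For each sequence $\bar p\in V_\beta$ of conditions of
$\Qu$, the set $E(\bar p)$ is thick in $V_\lambda$, hence in $V_\beta$ by
\eqref{up}. Thus $\Qu$ has $Pr_{k+1}$ in $V_\beta$, and stage $\beta$ adds a
filter on $\Qu$ meeting every member of $\mathcal D$. The assertion about trees
follows from Lemma~\ref{tree}.

(4): In $V_\lambda$ the poset $\Qu_\Acal$ is still $\sigma$-$k$-linked and the
sets $I_\alpha$ are still dense. The union of a filter meeting all of them would
be an uncountable $X$ with $X^{k+1}\subseteq E_\Acal$. But $E_\Acal$ is thin, by
Lemma~\ref{matrix} and \eqref{up}.
\end{proof}

Taking $\theta=\aleph_2$ and $\lambda=2^{\aleph_1}$, we obtain the following.

\begin{corollary}
If ZFC is consistent, then $MA(Pr_{k+1})$ does not imply
$MA(\sigma\text{-}k\text{-linked})$, for any $k\geq2$. In particular,
$MA(\sigma\text{-linked})$ can fail while $MA(\sigma\text{-centered})$ holds and
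all Aronszajn trees are special.
\end{corollary}

\section{On destroying precalibre-$\aleph_1$ by shooting a club}

For a stationary $S\subseteq\omega_1$, let $\Te_S$ be the poset of closed
bounded subsets of $\omega_1$ that are contained in $S$, ordered by
end-extension. Baumgartner, Harrington and Kleinberg \cite{BHK} proved that
$\Te_S$ adds no countable sequences of ordinals. Under CH it has size
$\aleph_1$, and so it preserves all cardinals.

The next theorem gives \cite[Theorem~9]{BS}. The use of two colours to make a
product fail the ccc goes back to Galvin \cite{Ga}.

\begin{theorem}
Assume CH. After adding $\aleph_1$ Cohen reals, CH holds and there are posets
$\Te$, $\Pe_0$ and $\Pe_1$ of size $\aleph_1$ such that:
\begin{enumerate}
\item $\Te$ preserves cardinals.
\item $\Pe_0$ and $\Pe_1$ have precalibre-$\aleph_1$.
\item $\Te$ forces that $\Pe_0$ and $\Pe_1$ are ccc and that $\Pe_0\times\Pe_1$
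is not. Hence it forces that neither has precalibre-$\aleph_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
In $V$, fix a stationary and co-stationary $S\subseteq\omega_1$, let
$\Te=\Te_S$, and let $\langle t_\beta:\beta\in S\rangle$ list each element of
$\Te$ uncountably often. Call $\alpha<\beta$ in $S$ \emph{joined} if
$\alpha\in t_\beta$.

Let $\Ce$ be the Cohen poset of finite partial functions from $[\omega_1]^2$ to
$2$, and let $c:[\omega_1]^2\to2$ be generic for it. Then CH holds in $V[c]$.
For $\ell<2$, let $\Pe_\ell$ consist of the finite subsets of $S$ that contain
no joined pair of colour $\ell$, ordered by $\supseteq$.

Let $H$ be $\Te$-generic over $V[c]$. By the product lemma,
$V[c][H]=V[H][c]$ is a Cohen extension of $V[H]$. So it has the same cardinals
as $V$, which gives (1).

\begin{claim}
In $V[c]$, $\Pe_\ell$ has precalibre-$\aleph_1$.
\end{claim}

\begin{proof}[Proof of the claim]
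Let $w_\delta\in\Pe_\ell$ for $\delta<\omega_1$. The set
$z_\delta=w_\delta\cup\bigcup_{\beta\in w_\delta}t_\beta$ is closed and
contained in $S$. So $z_\delta\cap\delta$ is bounded in $\delta$ for every limit
$\delta\notin S$, and these $\delta$ still form a stationary set, as $\Ce$ is
ccc. By Fodor's lemma there are $\gamma$, $r$ and an uncountable $X$ such that
$z_\delta\cap\delta\subseteq\gamma<\delta$ and $w_\delta\cap\delta=r$ for all
$\delta\in X$. Shrink $X$ so that $w_{\delta'}\subseteq\delta$ whenever
$\delta'<\delta$ are in $X$.

For such $\delta'<\delta$, if $\alpha\in w_{\delta'}\setminus r$ and
$\beta\in w_\delta\setminus r$, then $\gamma<\alpha<\delta\leq\beta$, and so
$\alpha\notin t_\beta$. Thus every joined pair in
$\bigcup_{\delta\in X}w_\delta$ lies in a single $w_\delta$, and
$\{w_\delta:\delta\in X\}$ is centered.
\end{proof}

\begin{claim}
In $V[H][c]$, $\Pe_\ell$ is ccc.
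\end{claim}

\begin{proof}[Proof of the claim]
Work in $V[H]$. Let $s\in\Ce$ force $\dot w_\xi\in\dot\Pe_\ell$ for all
$\xi<\omega_1$. Choose $s_\xi\leq s$ forcing $\dot w_\xi=\check w_\xi$, with
$\dom s_\xi=[F_\xi]^2$ for a finite $F_\xi\supseteq w_\xi$. By the
$\Delta$-system lemma there are $\xi\neq\eta$ such that, for
$R=F_\xi\cap F_\eta$, the conditions $s_\xi$ and $s_\eta$ agree on $[R]^2$ and
$w_\xi\cap R=w_\eta\cap R$. Extend $s_\xi\cup s_\eta$ by giving colour $1-\ell$
to all pairs with one point in $F_\xi\setminus R$ and the other in
$F_\eta\setminus R$. This condition forces
$w_\xi\cup w_\eta\in\dot\Pe_\ell$.
\end{proof}

Finally, let $C=\bigcup H$ and $K=\{\beta\in C:t_\beta=C\cap\beta\}$. For any
$t\in\Te$ there are arbitrarily large $\beta\in S$ with $t_\beta=t$, and for
such $\beta$ above $\sup t$ the condition $t\cup\{\beta\}$ forces $\beta\in K$.
So $K$ is uncountable. Any two elements of $K$ are joined, and the pair they
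form has colour $0$ or $1$. Therefore
$\{(\{\beta\},\{\beta\}):\beta\in K\}$ is an uncountable antichain of
$\Pe_0\times\Pe_1$. The last assertion of (3) holds because the product of a
precalibre-$\aleph_1$ poset and a ccc poset is ccc.
\end{proof}

\end{document}
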